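# The narrow capture problem with encounter-dependent reactions: arbitrary shapes, bounded domains and uniform error bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** In encounter-based models of narrow capture, a diffusing particle reacts with a small target once it has accumulated enough boundary local time. Existing small-target results for such models are formal, and the systematic expansions concern spheres that share one local time. In this paper, we treat the three-dimensional problem for smooth targets of arbitrary shape, in free space or in a bounded domain. The reaction may be triggered by any monotone rule involving the separate local times of the targets. We first derive an exact representation of the Robin flux, and then invert it in an algebra of measures. This yields two-term expansions of the Laplace transformed fluxes and, in a bounded domain, of the splitting probabilities and all moments of the reaction time. The error bounds are proved, and their constants do not depend on the stopping rule. They therefore cover heavy-tailed thresholds and the whole range from diffusion-limited to reaction-limited kinetics. To leading order, the local times in a bounded domain are independent compound Poisson processes whose jump laws are fixed by the exterior Steklov spectra of the targets. Finally, we show that the free-space renormalization of a target radius carries over to bounded domains only for constant reactivity.

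## I. Introduction

Many intracellular reactions require a molecule to find one of several targets that are much smaller than the region it explores. For totally absorbing targets of size $O(\epsilon)$, matched asymptotics gives the splitting probabilities and mean capture times in terms of capacitances and a Neumann Green's function [1–4]. Imperfect reactions are classically modeled by a Robin boundary condition [5]. Grebenkov's encounter-based approach [6] is more general: the particle is reflected at the target, and reacts when its boundary local time exceeds a random threshold. An exponential threshold gives back the Robin condition.

Bressloff [7] combined the two methods for spheres in $\mathbb R^3$ that share a single local time. He derived two terms of the Laplace transformed fluxes. At leading order, a radius $\rho$ is replaced by
$$\mathcal F(\rho)=\rho\,\widetilde\psi(1/\rho),$$
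where $\widetilde\psi$ is the Laplace transform of the threshold density. He left three extensions open: bounded domains, nonspherical targets, and different reaction laws on different targets.

There has since been progress on each of them.

- Spheres in a bounded domain were treated in Ref. [8], by formally inverting the Robin expansions with respect to a common reactivity.
- Grebenkov [9] approximated the law of the total local time on small targets of general shape by a Bessel-function density. This density is a compound Poisson law with exponential jumps, and rests on an approximation of the principal eigenvalue [10].
- For Robin patches on a boundary, the shape enters through a reactive capacitance with a Steklov expansion [11]; see also Ref. [12] for general domains.
- Separate local times were studied in Ref. [13]. Recently, Grebenkov [14] expanded their joint propagator in an exact operator-valued switching series, and examined a two-mode reduction for small targets.

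We are not aware of any error bound for the small-target limit of the encounter-based problem. Such a bound does not follow from an expansion at fixed reactivity, because inverse Laplace transforms are unstable. Moreover, in a bounded domain a large threshold is only reached after many visits to the targets, so the errors made at successive visits could accumulate.

In this paper, we carry out all three extensions at once and show that the errors do not accumulate. For example, the splitting probabilities in a bounded domain are obtained explicitly up to an error $K\epsilon^2$, with one constant $K$ for all monotone stopping rules. In Sect. II we derive an exact formula for the Robin flux. In Sect. III we introduce the stopping rules and interpret that formula as the transform of a measure. In Sect. IV we prove a smoothing estimate, obtain the main theorem, and work out some examples. The required elliptic estimate is proved in Appendix A.

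## II. Narrow capture problem: constant reactivities

Let $\Omega$ be either $\mathbb R^3$ or a smooth, bounded, connected domain with a reflecting boundary. The targets are $\mathcal U_k=x_k+\epsilon B_k$, $k=1,\dots,N$. The points $x_k\in\Omega$ are distinct, and each $B_k$ is the closure of a smooth bounded open set with connected exterior. Set $\Gamma_k=\partial\mathcal U_k$, $\Gamma=\bigcup_k\Gamma_k$ and $\Omega_\epsilon=\Omega\setminus\bigcup_k\mathcal U_k$. The normal $n$ points into the targets, and the diffusivity is one.

The particle starts at a fixed point $x_0\in\Omega\setminus\{x_1,\dots,x_N\}$, and the Laplace variable satisfies $s\le s_0$ for an arbitrary fixed $s_0$. Throughout, $\epsilon$ is sufficiently small. The smallness threshold, the constants $K$ and the constants in $O(\cdot)$ depend only on $\Omega$, the $B_k$, the points $x_0,\dots,x_N$, and $s_0$.

Suppose first that target $k$ has constant reactivity $q_k/\epsilon>0$, and that $s>0$. As a function of the starting point, the Laplace transformed flux into target $j$ solves
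$$
(s-\Delta)u=0\ \text{ in }\Omega_\epsilon,\qquad \epsilon\,\partial_nu=q_k(\delta_{jk}-u)\ \text{ on }\Gamma_k, \tag{2.1}
$$
with $\partial_nu=0$ on $\partial\Omega$, or decay at infinity.

### A. Inner and outer problems

Functions on $\Gamma$ are regarded as functions of the stretched coordinates $y=(x-x_k)/\epsilon$. They belong to $H=\bigoplus_kL^2(\partial B_k)$, with bilinear pairing $\langle\cdot,\cdot\rangle$. Let $1_k$ be the indicator of $\partial B_k$ and $A_k=|\partial B_k|$.

The inner problem is encoded by the exterior Dirichlet-to-Neumann operator $M_kg=\partial_nv$, where $v$ is the decaying harmonic extension of $g$ outside $B_k$. This operator is self-adjoint on $L^2(\partial B_k)$, with domain $H^1(\partial B_k)$. It has an orthonormal eigenbasis $e_{kl}$ with eigenvalues $0<\mu_{k0}\le\mu_{k1}\le\cdots\to\infty$ [15]. Put
$$M=\bigoplus_kM_k,\qquad m_k=M1_k,\qquad m=\sum_km_k,\qquad w_{kl}=\mu_{kl}\langle1_k,e_{kl}\rangle^2 .$$
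As in Ref. [11], define the reactive capacitance
$$
C_k(q_k)=\sum_lw_{kl}\frac{q_k}{q_k+\mu_{kl}},\qquad C=\sum_kC_k. \tag{2.2}
$$
Parseval's identity gives $\sum_lw_{kl}=\langle1_k,m_k\rangle<\infty$ and $\sum_lw_{kl}/\mu_{kl}=A_k$. A sphere of radius $\rho$ has a single term, with $\mu=1/\rho$ and $w=4\pi\rho$.

The outer problem is encoded by the Green's function $G$. For bounded $\Omega$ it satisfies
$$(s-\Delta)G(\cdot,x')=\delta_{x'}-1/|\Omega|,$$
with Neumann conditions and zero mean, and it is analytic near $s=0$. For $\Omega=\mathbb R^3$ it is $e^{-\sqrt s|x-x'|}/4\pi|x-x'|$. We write
$$
G_{ik}=G(x_i,x_k)\quad(i\ne k),\qquad G_{kk}=\lim_{x\to x_k}\Big[G(x,x_k)-\frac1{4\pi|x-x_k|}\Big],
$$
and $\nabla G_{0k}$ for the gradient of $G(x_0,\cdot)$ at $x_k$. Finally, set
$$
\sigma=s|\Omega_\epsilon|/\epsilon. \tag{2.3}
$$
When $\Omega=\mathbb R^3$, we take $\sigma=\infty$ and drop all spatial means.

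Let $\mathcal H_\epsilon$ consist of the functions in $H^1(\Omega_\epsilon)$ with zero mean, and let $a(u,v)=\int_{\Omega_\epsilon}(\nabla u\cdot\nabla v+suv)$. For $\phi\in H$, define $u_\phi\in\mathcal H_\epsilon$ by
$$a(u_\phi,v)=\epsilon\langle\phi,v\rangle\quad\text{for all }v\in\mathcal H_\epsilon .$$
Let $\mathcal N\phi$ be the trace of $u_\phi$ on $\Gamma$. The following lemma replaces the usual matching procedure.

**Lemma 1.** *For $0<s\le s_0$ there is a bounded symmetric operator $W$ on $H$ such that*
$$
\mathcal N=M^{-1}+\epsilon M^{-1}WM^{-1},\qquad \Big\|W-\sum_{i,k}G_{ik}\,m_i\langle m_k,\cdot\rangle\Big\|\le K\epsilon. \tag{2.4}
$$
*For bounded $\Omega$, this also holds on a complex disc $|s|\le s_1$ independent of $\epsilon$, and $W$ is analytic there.*

The proof is in Appendix A.

### B. An exact formula for the flux

Let $u$ solve Eq. (2.1), let $\bar u$ be its mean, and set $\phi=\epsilon\partial_nu|_\Gamma$ and $g=M^{-1}\phi$. Then $u-\bar u=u_\phi$. Lemma 1 and integration of Eq. (2.1) give
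$$
u|_\Gamma=\bar u+g+\epsilon M^{-1}Wg,\qquad \sigma\bar u=\langle m,g\rangle. \tag{2.5}
$$
(In $\mathbb R^3$ the second relation is replaced by $\bar u=0$.) Let $q$ act on $H$ as multiplication by $q_k$ on the $k$th component, and define
$$
P=M^{-1}-(q+M)^{-1},\qquad \eta_k=Pm_k=q(q+M)^{-1}1_k,\qquad \eta=\sum_k\eta_k .
$$
The boundary condition reads $Mg=q(1_j-u|_\Gamma)$. Substituting Eq. (2.5) and applying $(q+M)^{-1}$, we find
$$
g=(1+\epsilon PW)^{-1}(\eta_j-\bar u\,\eta). \tag{2.6}
$$
The inverse exists because $P$ is bounded uniformly in $q$. Since $\langle m,\eta_k\rangle=C_k$ and $\langle m,P\,\cdot\rangle=\langle\eta,\cdot\rangle$, the second relation in Eq. (2.5) becomes
$$
\bar u=\frac{C_j-\epsilon\sum_iV_{ij}}{\sigma+C-\epsilon V},\qquad V_{ik}=\langle\eta_i,W(1+\epsilon PW)^{-1}\eta_k\rangle,\qquad V=\sum_{i,k}V_{ik}. \tag{2.7}
$$

To evaluate $u(x_0)$, apply Green's identity to $u$ and $G_0=G(x_0,\cdot)$:
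$$
u(x_0)=\frac{|\Omega_\epsilon|}{|\Omega|}\bar u+\epsilon\langle G_0,Mg\rangle-\epsilon^2\langle n\cdot\nabla G_0,u\rangle=\kappa\bar u+\epsilon\langle\omega,g\rangle .
$$
Here $\kappa=1+s\sum_k\int_{\mathcal U_k}G_0=1+O(\epsilon^3)$, by the divergence theorem, and
$$\omega=MG_0-\epsilon\, n\cdot\nabla G_0-\epsilon^2WM^{-1}(n\cdot\nabla G_0).$$
Taylor expansion of $G_0$ about $x_k$ shows that, in $L^2(\partial B_k)$,
$$
\omega=G_{0k}m_k+\epsilon\nabla G_{0k}\cdot(M_ky-n)+O(\epsilon^2). \tag{2.8}
$$
Combining this with Eq. (2.6), we obtain the exact formula
$$
u(x_0)=\bar u\Big(\kappa-\epsilon\sum_kZ_k\Big)+\epsilon Z_j,\qquad Z_k=\langle\omega,(1+\epsilon PW)^{-1}\eta_k\rangle. \tag{2.9}
$$
Neither $W$ nor $\omega$ depends on $q$.

## III. Boundary local times and stopping rules

Let $X_t$ be Brownian motion reflected at all boundaries. Let $\epsilon L^k_t$ be its local time on $\Gamma_k$, normalized as in Refs. [6,7], and write $L_t=(L^1_t,\dots,L^N_t)$.

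A *stopping rule* is a random closed set $\Lambda\subset[0,\infty)^N$, independent of $X$, that contains the origin and is downward closed. That is, if $\ell\in\Lambda$ and $0\le\ell'\le\ell$ componentwise, then $\ell'\in\Lambda$. The particle reacts at time
$$T=\inf\{t:L_t\notin\Lambda\},$$
with the target on which $X_T$ lies. We set
$$
\Psi(\ell)=\mathbb P[\ell\in\Lambda],\qquad \widetilde J_j(x_0,s)=\mathbb E\big[e^{-sT};\,T<\infty,\ X_T\in\Gamma_j\big], \tag{3.1}
$$
so that the splitting probability is $\pi_j=\widetilde J_j(x_0,0)$.

The model of Ref. [7] is $\Lambda=\{\sum_k\ell_k\le\widehat\ell\}$. Separate thresholds, independent or not, give $\Lambda=\{\ell_k\le\widehat\ell_k\text{ for all }k\}$. Totally absorbing targets give $\Lambda=\{0\}$. One may also require that several thresholds all be exceeded. In every case the law of $\Lambda$ may depend on $\epsilon$.

We identify a finite measure on $[0,\infty)^N$ with its Laplace transform in $q$, so that products are convolutions. The total variation $\|\cdot\|$ is submultiplicative, also for vector- and operator-valued measures. We write
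$$
[\nu]_\Psi=\int\Psi\,d\nu=\mathbb E\,\nu(\Lambda).
$$

**Lemma 2.** *Let $s>0$. If the solution $u(x_0)$ of Eq. (2.1) is the transform of a finite measure $\nu$, then $\widetilde J_j(x_0,s)=[\nu]_\Psi$.*

*Proof.* We may take $\Lambda$ to be deterministic. Define the finite measure
$$\varrho(d\ell)=\mathbb E\int_0^\infty e^{-st}\,1\{L_t\in d\ell\}\,dL^j_t .$$
The Feynman–Kac formula for the Robin problem [16] states that $u(x_0)=q_j\int e^{-q\cdot\ell}\varrho(d\ell)$. By uniqueness of Laplace transforms, $\nu=\partial_j\varrho$ as distributions on $\mathbb R^N$. Hence, for smooth bounded $f$ with bounded derivatives,
$$
\int f\,d\nu=-\mathbb E\int_0^\infty e^{-st}\partial_jf(L_t)\,dL^j_t. \tag{3.2}
$$
Let $\xi$ be an independent vector with a smooth density supported in $(0,\delta)^N$, and take $f(\ell)=\mathbb P[(\ell-\xi)_+\in\Lambda]$. Let $T_\xi$ be the first time that $(L_t-\xi)_+\notin\Lambda$.

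Given the path, $T_\xi$ has law $-df(L_t)=-\sum_k\partial_kf(L_t)\,dL^k_t$, and $L^k$ increases only when $X_t\in\Gamma_k$. The right-hand side of Eq. (3.2) is therefore $\mathbb E[e^{-sT_\xi};X_{T_\xi}\in\Gamma_j]$.

Now let $\delta\to0$. Since $\Lambda$ is closed, $f\to1_\Lambda$ on the orthant and $T_\xi\to T$. The paths are continuous and the $\Gamma_k$ are disjoint compact sets, so bounded convergence gives the result. ∎

We next read the quantities of Sect. II B as measures. As in Refs. [6,14], $(q_k+M_k)^{-1}$ is the transform of $e^{-\ell_kM_k}d\ell_k$ on the $k$th axis. Its variation is $1/\mu_{k0}$. Thus $P$ and $\eta_k$ are finite measures, and the Neumann series of $(1+\epsilon PW)^{-1}$ converges in variation.

For each $k$, fix one term of Eq. (2.2) with positive weight, and denote its parameters by $w_k^*,\mu_k^*$. Define
$$
d_k=\frac{q_k}{q_k+\mu_k^*},
$$
which is a unit mass at the origin minus an exponential law on the $k$th axis. Then $\eta_k=d_k\eta_k'$ and $C_k=d_kC_k'$, where
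$$\eta_k'=\eta_k+\mu_k^*(q+M)^{-1}1_k,\qquad C_k'=\langle m_k,\eta_k'\rangle$$
are finite measures. Equations (2.4) and (2.7)–(2.9) now give
$$
V_{ik}=d_id_kV'_{ik},\qquad \|V_{ik}'-G_{ik}C_i'C_k'\|\le K\epsilon, \tag{3.3}
$$
$$
\Big\|Z_j-G_{0j}C_j-\epsilon\Big(\nabla G_{0j}\cdot\mathbf b_j-\sum_kG_{0k}G_{kj}C_kC_j\Big)\Big\|\le K\epsilon^2. \tag{3.4}
$$
Here $\mathbf b_j=\langle M_jy-n,\eta_j\rangle$ is a dipole moment, which vanishes for a sphere centered at $x_j$.

The exact factorization in Eq. (3.3) is what makes a uniform bound possible. The whole perturbation of the denominator in Eq. (2.7) contains *two* factors of zero mass.

## IV. Narrow capture problem: general stopping rules

### A. Compound Poisson local times

By Eq. (2.2), $e^{-\tau C_k}$ is the law at time $\tau$ of a compound Poisson process $Y_k$. For each $l$, this process makes exponential jumps of mean $1/\mu_{kl}$ at rate $w_{kl}$. Hence $e^{-\tau C}$ is the law of $Y(\tau)=(Y_1(\tau),\dots,Y_N(\tau))$ with independent components. Its mean is $\tau A$, where $A=(A_1,\dots,A_N)$. Define
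$$
\tau_\Lambda=\sup\{\tau:\tau A\in\Lambda\},\qquad\text{so that}\qquad\mathbb P[\tau_\Lambda\ge\tau]=\Psi(\tau A).
$$

**Lemma 3.** *Let $d^\alpha=\prod_kd_k^{\alpha_k}$ with $|\alpha|=2n+1$, $n\ge0$. Let $\nu$ be a finite measure and $\Lambda$ a deterministic stopping rule. For $\sigma\ge0$ and integers $r\ge0$,*
$$
\int_0^\infty e^{-\sigma\tau}\frac{\tau^{n+r}}{n!}\big|(\nu\,d^\alpha e^{-\tau C})(\Lambda)\big|\,d\tau\le K_rK^n\|\nu\|\,(1+\tau_\Lambda)^r. \tag{4.1}
$$
*For $r=0$ the right-hand side can be replaced by $K^{n+1}\|\nu\|/(1+\sigma)$. Moreover, $\|d^\alpha e^{-\tau C}\|\le K^{n+1}n!\,(1+\tau)^{-n-1/2}$.*

*Proof. Step 1: one coordinate.* We use the Charlier–Parseval method of Poisson approximation [17,18], with an exponential weight. Put $\lambda=w_k^*\tau$ and $p_l(\lambda)=e^{-\lambda}\lambda^l/l!$. For an integer $b\ge0$,
$$
d_k^{\,b}e^{-\lambda d_k}=\sum_l\beta_l\,(1-d_k)^l,\qquad \beta_l=(-\partial_\lambda)^bp_l(\lambda).
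$$
Differentiating the identity $\sum_lp_l(\lambda+h)p_l(\lambda+h')/p_l(\lambda)=e^{hh'/\lambda}$ at $h=h'=0$ gives
$$\sum_l\beta_l^2/p_l=b!/\lambda^b .$$

Let $\theta_0=\frac12\min_k\mu_{k0}$ and $|\theta|\le\theta_0/\sqrt{1+\tau}$. The integral of $e^{\theta\ell_k}$ against the probability measure $1-d_k$ is $z=\mu_k^*/(\mu_k^*-\theta)\le2$. By the Cauchy–Schwarz inequality,
$$
\sum_l|\beta_l|z^l\le\sqrt{b!/\lambda^b}\;e^{\lambda(z-1)+\lambda(z-1)^2/2},
$$
and $\lambda(z-1)^2\le K$. For $\tau\le1$ we use instead the trivial bound $3^be^{\lambda(z-1)}$.

The remaining factor $e^{-\tau(C_k-w_k^*d_k)}$ is a probability measure. Including it turns $e^{\lambda(z-1)}$ into $e^{-\tau C_k(-\theta)}$. Since $-C_k(-\theta)=\theta A_k+O(\theta^2)$, we obtain
$$
\int e^{\theta\ell_k}\,d\big|d_k^{\,b}e^{-\tau C_k}\big|\le K^{b+1}\sqrt{b!}\,(1+\tau)^{-b/2}e^{\theta A_k\tau}. \tag{4.2}
$$

*Step 2: localization.* The measure $\nu_\tau=d^\alpha e^{-\tau C}$ is a product over the coordinates and has total mass zero. Also $\sqrt{\alpha!}\le\sqrt{(2n+1)!}\le K^{n+1}n!$. Equation (4.2) with $\theta=0$ therefore gives the last assertion of the lemma.

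If $\tau_\Lambda=\infty$, then $\Lambda$ is the whole orthant and $\nu_\tau(\Lambda)=0$. Otherwise, since $\Lambda$ is closed and downward closed,
$$
\Lambda\subset\bigcup_k\{\ell_k\le A_k\tau_\Lambda\},\qquad \Lambda^c\subset\bigcup_k\{\ell_k>A_k\tau_\Lambda\}.
$$
For $\tau\ge\tau_\Lambda$, use the first inclusion. For $\tau<\tau_\Lambda$, use the second together with $\nu_\tau(\Lambda)=-\nu_\tau(\Lambda^c)$. Apply Chebyshev's inequality in coordinate $k$, with $\theta=\mp\theta_0/\sqrt{1+\tau}$ respectively. With $\theta_1=\theta_0\min_kA_k$, this yields
$$
\frac{\tau^n}{n!}|\nu_\tau(\Lambda)|\le\frac{K^{n+1}}{\sqrt{1+\tau}}\exp\Big(-\frac{\theta_1|\tau-\tau_\Lambda|}{\sqrt{1+\tau}}\Big). \tag{4.3}
$$

*Step 3: integration.* Multiply Eq. (4.3) by $\tau^r$. The region where $1+\tau$ is within a factor of two of $1+\tau_\Lambda$ contributes at most $K_rK^n(1+\tau_\Lambda)^r$. Elsewhere $|\tau-\tau_\Lambda|\ge(1+\tau)/2$, and the contribution is at most $K_rK^n$. For $r=0$, the integral with the factor $e^{-\sigma\tau}$ is also at most $K^{n+1}/\sigma$. This proves the lemma when $\nu$ is a unit mass at the origin.

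In general, $(\nu\nu_\tau)(\Lambda)=\int\nu_\tau(\Lambda_\ell)\,\nu(d\ell)$, where $\Lambda_\ell=\{\ell'\ge0:\ell+\ell'\in\Lambda\}$. Each $\Lambda_\ell$ is either empty or a stopping rule contained in $\Lambda$. Integrating the previous bound against $|\nu|$ completes the proof. ∎

### B. The flux for a general stopping rule

Define
$$
h_j(\tau)=\Big[C_je^{-\tau C}\Big\{1-\epsilon\sum_k(G_{0k}+G_{jk})C_k+\epsilon\tau\sum_{i,k}G_{ik}C_iC_k\Big\}\Big]_\Psi. \tag{4.4}
$$
This can be computed without inverting any transform. Let
$$S(\tau_1,\dots,\tau_N)=\mathbb E\,\Psi(Y_1(\tau_1),\dots,Y_N(\tau_N)).$$
Then each factor $C_k$ in Eq. (4.4) acts on $S$ as $-\partial/\partial\tau_k$, and the result is evaluated at $\tau_1=\dots=\tau_N=\tau$. For independent thresholds, $S$ is a product of single-target survival functions.

**Theorem.** *For all sufficiently small $\epsilon$, all $0\le s\le s_0$ and every stopping rule,*
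$$
\begin{aligned}
\widetilde J_j(x_0,s)={}&\int_0^\infty e^{-\sigma\tau}h_j(\tau)\,d\tau+\epsilon G_{0j}[C_j]_\Psi\\
&+\epsilon^2\Big(\nabla G_{0j}\cdot[\mathbf b_j]_\Psi-\sum_kG_{0k}G_{kj}[C_kC_j]_\Psi\Big)+O\Big(\epsilon^3+\frac{\epsilon^2}{1+\sigma}\Big).
\end{aligned} \tag{4.5}
$$
*For $\Omega=\mathbb R^3$ the integral is absent and the error is $O(\epsilon^3)$. For bounded $\Omega$, with $G$ evaluated at $s=0$,*
$$
\pi_j=\int_0^\infty h_j(\tau)\,d\tau+\epsilon G_{0j}[C_j]_\Psi+O(\epsilon^2), \tag{4.6}
$$
*and, for each integer $r\ge1$ with $\mathbb E\tau_\Lambda^r<\infty$,*
$$
\mathbb E[T^r;X_T\in\Gamma_j]=\Big(\frac{|\Omega_\epsilon|}{\epsilon}\Big)^r\Big\{\int_0^\infty\tau^rh_j(\tau)\,d\tau+O\big(\epsilon^2\,\mathbb E(1+\tau_\Lambda)^r\big)\Big\}. \tag{4.7}
$$
*Neither the admissible range of $\epsilon$ nor the error constants depend on the stopping rule. The constant in Eq. (4.7) may depend on $r$.*

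*Proof.* By averaging, it suffices to treat a deterministic $\Lambda$. First let $s>0$. In $\mathbb R^3$ we have $u(x_0)=\epsilon Z_j$, so Eq. (4.5) follows from Eq. (3.4) and Lemma 2.

Now let $\Omega$ be bounded. For real $q>0$ we have $0<d_k<1$ and $C_k\ge w_k^*d_k$. Equation (3.3) then implies $|V|\le KC$, so Eq. (2.7) can be expanded in a geometric series:
$$
\bar u=\sum_{n\ge0}\epsilon^n\Big(C_j-\epsilon\sum_iV_{ij}\Big)V^n\int_0^\infty e^{-\sigma\tau}\frac{\tau^n}{n!}e^{-\tau C}d\tau. \tag{4.8}
$$
Multiply by the finite measure $\kappa-\epsilon\sum_kZ_k$, as required by Eq. (2.9). By Eq. (3.3), the $n$th term is then a sum of $N^{2n}$ terms of the form
$$
\epsilon^n\int_0^\infty e^{-\sigma\tau}\frac{\tau^n}{n!}\,\nu\,d^\alpha e^{-\tau C}d\tau,\qquad|\alpha|=2n+1,\quad\|\nu\|\le K^{n+1}. \tag{4.9}
$$
By the last assertion of Lemma 3, its variation is at most $K(K\epsilon)^n/\sigma$. Thus the series defines a finite measure, and Lemma 2 applies.

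By Lemma 3, the value of the $n$th term on $\Lambda$ is at most $K(K\epsilon)^n/(1+\sigma)$ in modulus. The terms with $n\ge2$ therefore contribute $O(\epsilon^2/(1+\sigma))$.

In the terms $n=0,1$, replace $V'_{ik}$, $Z_k$ and $\kappa$ by $G_{ik}C_i'C_k'$, $G_{0k}C_k$ and $1$, and discard products of order $\epsilon^2$. Every discarded piece has the form (4.9) with $\epsilon^n\|\nu\|\le K\epsilon^2$, and so obeys the same bound. What remains is $\int e^{-\sigma\tau}h_j\,d\tau$. Adding $\epsilon Z_j$ and using Eq. (3.4) proves Eq. (4.5).

The case $s=0$, and hence Eq. (4.6), follows by letting $s\downarrow0$. We use monotone convergence on the left, and dominated convergence through Lemma 3 on the right.

For the moments, regard the value on $\Lambda$ of Eq. (2.9), with $\bar u$ given by the series (4.8), as a function $\mathcal J(\sigma,s)$ of two independent variables. By Lemma 1, it is analytic in $|s|<s_1$ for each $\sigma>0$. A derivative $-\partial_\sigma$ inserts a factor $\tau$ in Eq. (4.9). Hence Eq. (4.1) and the preceding argument give, for $r\ge1$,
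$$
(-\partial_\sigma)^r\mathcal J=\int_0^\infty\tau^re^{-\sigma\tau}h_j\,d\tau+O\big(\epsilon^2(1+\tau_\Lambda)^r\big).
$$
The term of order $\epsilon^0$ in $\mathcal J$ does not depend on $s$. Cauchy's estimate therefore gives $\partial_s^i\partial_\sigma^{r-i}\mathcal J=O(\epsilon(1+\tau_\Lambda)^r)$ for $1\le i\le r$ and $|s|\le s_1/2$. Along the line (2.3),
$$
\mathbb E\Big[\Big(\frac{\epsilon T}{|\Omega_\epsilon|}\Big)^re^{-sT};X_T\in\Gamma_j\Big]=\Big(-\partial_\sigma-\frac{\epsilon}{|\Omega_\epsilon|}\partial_s\Big)^r\mathcal J .
$$
Every term containing $\partial_s$ is thus $O(\epsilon^2(1+\tau_\Lambda)^r)$. Letting $s\downarrow0$ proves Eq. (4.7). ∎

The leading term $[C_je^{-\tau C}]_\Psi$ is the probability density for $Y$ to leave $\Lambda$ at time $\tau$ by a jump of $Y_j$. For a fixed rule, $\epsilon T/|\Omega|$ and the label of the reacting target therefore converge jointly in law to the time and coordinate of that jump. By Lemma 3, the Green's function terms in Eq. (4.6) are $O(\epsilon)$ uniformly in the rule.

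### C. Examples

*(a) Free space with a shared threshold.* Let $\Lambda=\{\sum_k\ell_k\le\widehat\ell\}$ and $\widetilde\psi(q)=\mathbb Ee^{-q\widehat\ell}$. The measure with transform $q/(q+\mu)$ gives mass $e^{-\mu a}$ to $[0,a]$. Partial fractions then yield
$$
[C_j]_\Psi=\sum_lw_{jl}\widetilde\psi(\mu_{jl}),\qquad [C_jC_k]_\Psi=\sum_{l,l'}w_{jl}w_{kl'}\frac{\mu_{jl}\widetilde\psi(\mu_{jl})-\mu_{kl'}\widetilde\psi(\mu_{kl'})}{\mu_{jl}-\mu_{kl'}}, \tag{4.10}
$$
where the quotient is a derivative if the eigenvalues coincide. The first expression is the renormalized capacitance asked for in Ref. [7].

For spheres, the two expressions reduce to
$$4\pi\mathcal F(\rho_j)\qquad\text{and}\qquad16\pi^2\,\frac{\rho_k^2\mathcal F(\rho_j)-\rho_j^2\mathcal F(\rho_k)}{\rho_k-\rho_j},$$
in agreement with Ref. [7]. For $k=j$ we obtain $16\pi^2\rho_j[\mathcal F(\rho_j)+\widetilde\psi'(1/\rho_j)]$. This differs from the coefficient printed in the arXiv version of Ref. [7]. It equals $16\pi^2\mathcal F(\rho_j)^2$ for an exponential threshold, as the Robin solution requires.

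*(b) Two different reaction laws in a bounded domain.* Let target 1 be a sphere of radius $\rho$ with an arbitrary threshold law $\psi$. Let target 2 have any shape and a constant reactivity $\gamma/\epsilon$, with $0<\gamma\le\infty$. Averaging over the second threshold sets $q_2=\gamma$. Put
$$
w=C_2(\gamma),\qquad p=\frac{4\pi\rho}{4\pi\rho+w},\qquad\mu=\frac{1-p}{\rho},
$$
so that $C_1/(C_1+w)=pq_1/(q_1+\mu)$. The integral in Eq. (4.6) is then elementary, and
$$
\begin{aligned}
\pi_1={}&p\widetilde\psi(\mu)+\epsilon wp\,(G_{01}-G_{02}+G_{22}-G_{12})\,\widetilde\psi(\mu)\\
&-\epsilon wp^2(G_{11}+G_{22}-2G_{12})\big[\widetilde\psi(\mu)+\mu\widetilde\psi'(\mu)\big]+O(\epsilon^2),
\end{aligned} \tag{4.11}
$$
uniformly in $\psi$. The transform is sampled at $(1-p)/\rho$ rather than at $1/\rho$. This is because the particle keeps its local time when it leaves the sphere and later returns.

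Simply renormalizing the radius would predict $\pi_1\approx4\pi\mathcal F(\rho)/(4\pi\mathcal F(\rho)+w)$. This agrees with $p\widetilde\psi(\mu)$ for every $w>0$ if and only if
$$
\frac1{\widetilde\psi(x/\rho)}-1=x\Big(\frac1{\widetilde\psi(1/\rho)}-1\Big),\qquad0<x<1.
$$
By analyticity, $1/\widetilde\psi-1$ must then be linear. Hence the renormalization rule holds in a bounded domain only if the threshold is exponential or zero.

*(c) Slow reactions.* Take separate thresholds $\widehat\ell_k=a\xi_k$, where $(\xi_1,\dots,\xi_N)$ has a fixed density, with no moment assumption. Let $a\to\infty$ and $\epsilon\to0$ at arbitrary relative rates. The uniformity of Eq. (4.6) and the law of large numbers for $Y$ give
$$\pi_j\to\mathbb P\big[\xi_j/A_j=\min_k\xi_k/A_k\big].$$
In this regime the shapes matter only through their areas.

*(d) A solvable check.* Consider a sphere of radius $\epsilon\rho$ at the center of a ball of radius $R$, with a deterministic threshold $a$. The radial problem has the exact solution
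$$
\mathbb ET=\frac{R^3}3\Big(\frac1{\epsilon\rho}-\frac1{|x_0|}\Big)-\frac{|x_0|^2-\epsilon^2\rho^2}6+\frac{|\Omega_\epsilon|a}{4\pi\epsilon\rho^2}.
$$
The main term of Eq. (4.7) is $|\Omega_\epsilon|\{(\rho+a)/4\pi\epsilon\rho^2+G_{11}-G_{01}\}$. Since $|\Omega|(G_{11}-G_{01})=-R^3/3|x_0|-|x_0|^2/6$, the two expressions differ by $O(\epsilon^2)$ for all $a$.

## V. Discussion

In this paper we obtained two-term expansions, with proved error bounds, for encounter-based narrow capture in three dimensions. Each target enters through its exterior Steklov data, the domain enters through one Green's function, and the chemistry enters only through the average $[\cdot]_\Psi$.

The bounds are uniform because two effects balance. Over a slow time $\tau$, the $n$th-order interaction between targets carries a factor $\tau^n$. It also carries $2n$ factors of zero mass, which reduce the variation of a compound Poisson law by $\tau^{-n}$. One further factor of zero mass, from the reaction event itself, makes the time integral bounded.

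Several restrictions remain. The number of targets and their separations are fixed, and the targets are smooth and lie away from $\partial\Omega$. The errors are absolute, so the theorem does not give the relative size of a very small splitting probability. We control the reaction time through its Laplace transform for $s\le s_0$ and through its moments, but not its density at short times.

Lemmas 2 and 3 use little of the geometry. An analog of Lemma 1 might therefore extend the results to boundary patches [11,12], where logarithmic terms appear. Two dimensions would require a different starting point, since the lowest exterior Steklov eigenvalue is then zero [15].

## Appendix A. Proof of Lemma 1

Take $g,g'$ in the domain of $M$ with unit norm in $H$. Put $\phi=Mg$ and $Q_k=\langle m_k,g\rangle$, and use primes for quantities built from $g'$. Bars denote means, which are dropped in $\mathbb R^3$. Fix $R$ so that every $B_k$ lies in $\{|y|<R/2\}$.

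*Uniform coercivity.* Each $v\in\mathcal H_\epsilon$ has an extension $\hat v$ to $\Omega$ with
$$
\|\nabla\hat v\|_2+\|\hat v\|_6\le K\|\nabla v\|_2 \tag{A.1}
$$
(compare Ref. [19]). To construct it, subtract from $v$ its mean over $\{|y|<R\}\setminus B_k$, apply a fixed extension operator in the variable $y$, and add the mean back. The gradient bound is scale invariant, and the $L^6$ bound is the Sobolev–Poincaré inequality in $\Omega$.

It follows that $a$ is uniformly coercive in the norm $\|\nabla v\|_2$. For bounded $\Omega$ this remains true on a small complex disc in $s$, and all the objects below are analytic there.

Define $\mathcal G_\epsilon f\in\mathcal H_\epsilon$ by $a(\mathcal G_\epsilon f,v)=\int fv$ for all $v\in\mathcal H_\epsilon$. Let $\mathcal G_0$ be the corresponding operator in $\Omega$. Its kernel is $G$, and it is uniformly bounded from $L^{6/5}$ to $L^6$.

*An approximate solution.* Let $v_k$ be the decaying harmonic extension of $g|_{\partial B_k}$. The Poisson operator is bounded from $L^2(\partial B_k)$ to $L^2$ of any bounded part of the exterior, so $\|v_k\|_{L^2(|y|<2R)}\le K$. Expanding in spherical harmonics gives, for $|y|\ge R$,
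$$
v_k=\frac{Q_k}{4\pi|y|}+\tilde v_k,\qquad|\tilde v_k|+|y||\nabla\tilde v_k|\le K|y|^{-2}, \tag{A.2}
$$
where $\tilde v_k$ has zero spherical means.

Choose fixed radial cutoffs $\chi_k$, equal to one near $x_k$, with disjoint compact supports in $\Omega$. Set
$$
z=\sum_k\chi_k\,v_k\Big(\frac{x-x_k}\epsilon\Big),\quad f=(s-\Delta)z,\qquad z_k^0=\frac{\chi_k}{4\pi|x-x_k|},\quad f_k^0=(s-\Delta)z_k^0 .
$$
Here $z$ and $f$ are defined in $\Omega_\epsilon$ and extended by zero. The function $f_k^0\in L^2$ is defined pointwise for $x\ne x_k$. We claim that
$$
\|z\|_2+\|f\|_2\le K\epsilon,\qquad\Big\|z-\epsilon\sum_kQ_kz_k^0\Big\|_{6/5}+\Big\|f-\epsilon\sum_kQ_kf_k^0\Big\|_{6/5}\le K\epsilon^2, \tag{A.3}
$$
$$
\int fz'=\epsilon^2\sum_kQ_kQ_k'\int f_k^0z_k^0+O(\epsilon^3). \tag{A.4}
$$
In the ball $|x-x_k|<R\epsilon$, each of $z,f,\epsilon z_k^0,\epsilon f_k^0$ has $L^2$ norm $O(\epsilon^{3/2})$, and hence $L^{6/5}$ norm $O(\epsilon^{5/2})$. Outside that ball, the differences in Eq. (A.3) are bounded by $K\epsilon^2|x-x_k|^{-2}$, and $|x-x_k|^{-2}$ is locally in $L^{6/5}$. This proves Eq. (A.3).

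The differences also have zero spherical means outside the ball, so the cross terms in Eq. (A.4) vanish there. The product of two differences contributes at most $K\epsilon^4\int_{R\epsilon}^\infty t^{-2}dt=O(\epsilon^3)$. This proves Eq. (A.4).

*An exact identity.* We have $a(z,v)=\int fv+\epsilon\langle\phi,v\rangle$, and therefore $u_\phi=z-\bar z-\mathcal G_\epsilon f$. By symmetry,
$$\epsilon\langle\phi',\mathcal G_\epsilon f\rangle=a(u_{\phi'},\mathcal G_\epsilon f)=\int fu_{\phi'}.$$
Since $z|_\Gamma=g$, it follows that
$$
\epsilon\langle\phi',(\mathcal N-M^{-1})\phi\rangle=-\epsilon\bar z\sum_iQ_i'-\int f\,(z'-\bar z'-\mathcal G_\epsilon f'). \tag{A.5}
$$
In the same way, $G(\cdot,x_k)=z_k^0-\bar z_k^0-\mathcal G_0f_k^0$. Taking the regular part at $x_i$, and using $(\mathcal G_0f_k^0)(x_i)=\int f_k^0\,G(\cdot,x_i)$, gives
$$
G_{ik}=-\bar z_k^0-\int f_k^0\,(z_i^0-\bar z_i^0-\mathcal G_0f_i^0). \tag{A.6}
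$$

*Removing the holes.* Let $\zeta=\mathcal G_0f'$ and $\mathcal U=\bigcup_k\mathcal U_k$. Interior $H^2$ regularity bounds the $W^{1,6}$ norm of $\zeta$ near the points $x_k$ by $K\|f'\|_2$. For $v\in\mathcal H_\epsilon$, testing the equation for $\zeta$ against $\hat v$ gives
$$
a(\zeta-\mathcal G_\epsilon f',v)=-\int_{\mathcal U}\big(\nabla\zeta\cdot\nabla\hat v+s\zeta\hat v+\bar f'\hat v\big),
$$
where $\bar f'$ is the mean over $\Omega$. Since $|\mathcal U|^{1/3}=O(\epsilon)$, Hölder's inequality and Eq. (A.1) bound the right-hand side by $K\epsilon\|f'\|_2\|\nabla v\|_2$.

The mean of $\zeta$ over $\Omega_\epsilon$ is $O(\epsilon^{5/2})\|f'\|_2$, because its mean over $\Omega$ vanishes. Coercivity therefore gives $\|\zeta-\mathcal G_\epsilon f'\|_{L^6(\Omega_\epsilon)}\le K\epsilon\|f'\|_2$. Together with Eq. (A.3), this yields
$$
\int f\,\mathcal G_\epsilon f'=\int f\,\mathcal G_0f'+O(\epsilon^3)=\epsilon^2\sum_{i,k}Q_i'Q_k\int f_k^0\,\mathcal G_0f_i^0+O(\epsilon^3). \tag{A.7}
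$$

Substituting Eqs. (A.3), (A.4) and (A.7) into Eq. (A.5), and comparing with Eq. (A.6), we conclude that
$$
\langle Mg',(\mathcal N-M^{-1})Mg\rangle=\epsilon\sum_{i,k}G_{ik}Q_i'Q_k+O(\epsilon^2),
$$
uniformly over unit vectors $g,g'$. The left-hand side therefore extends to a bounded symmetric form $\epsilon\langle g',Wg\rangle$ on $H$. Since $M$ maps its domain onto $H$, this is Eq. (2.4). ∎
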